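\documentclass[12pt,oneside]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage[top=1in, bottom=1in,left=1in,right=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}
\DeclareMathOperator{\osc}{osc}

\title[Conjugacy classes of dissipative gap mappings]{A short proof that conjugacy classes of dissipative gap mappings are manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A dissipative gap mapping is an injective interval mapping made of two increasing contractions. Clark and Gouveia used renormalization to prove that the topological conjugacy class of an infinitely renormalizable $\mathcal C^4$ mapping of this kind is a $\mathcal C^1$ manifold of codimension one. We derive this theorem from one application of the contraction principle, and in a stronger form: for every $r\geq1$, the class of a $\mathcal C^r$ mapping is a $\mathcal C^r$ manifold. We also give a short, independent proof of their theorem on the hyperbolicity of renormalization.
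\end{abstract}

\maketitle

\section{Introduction}

When a cross-section to a flow meets the stable manifold of a saddle, the return mapping has a discontinuity. In this way the geometric Lorenz flow \cite{GW} and the Cherry flow \cite{Cherry} lead to interval mappings with two increasing branches. If both branches contract, their ranges are separated by an interval, and one speaks of a \emph{dissipative gap mapping}. To understand how such systems bifurcate, one would like to know how the mappings with given topological dynamics sit among all the others.

A dissipative gap mapping is specified by a pair $u=(u_L,u_R)$, which gives the shapes of its branches, and by a number $b$, which gives their height. The space of $\mathcal C^r$ mappings is thus a product $\mathcal D^r=\mathcal U^r\times(0,1)$, see Section~\ref{sec:prelim}. The main theorem of Clark and Gouveia \cite{CG} says that the topological conjugacy class of an infinitely renormalizable $f\in\mathcal D^4$ is a $\mathcal C^1$ manifold of codimension one. It is contained in the case $r=4$ of the following.

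\begin{thmx}\label{thm:A}
Let $r\geq1$ be an integer and let $f\in\mathcal D^r$ be infinitely renormalizable. Then the topological conjugacy class of $f$ is a closed $\mathcal C^r$ submanifold of $\mathcal D^r$ of codimension one. Moreover, the mappings conjugate to $f$ by an increasing homeomorphism form the graph of a $\mathcal C^r$ function $b_f:\mathcal U^r\to(0,1)$.
\end{thmx}

The proof in \cite{CG} estimates the derivative of renormalization in the decomposition space of Martens \cite{Martens}, and constructs an invariant cone field. Following Martens and Palmisano \cite{MP}, it then applies one graph transform to hypersurfaces and another to plane fields, shows that the invariant planes are tangent to the invariant hypersurface, and finally pulls this hypersurface back from a deep level of renormalization. Much of the difficulty comes from the fact that renormalization is not differentiable on $\mathcal C^r$ mappings.

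We need none of these steps. Given $u$, we solve the equation $h\circ f=g\circ h$, where $g=(u,b)$, for $h$ and $b$ together. The unknown $b$ enters as an additive constant, so it disappears when functions are measured by their oscillation, and in this norm the equation is a fixed point problem for a contraction. The unknown $h$ is never differentiated, so no smoothness is lost. Renormalizability is used only to see that the discontinuity has an infinite backward orbit, which makes $b$ unique.

The hyperbolicity of renormalization is therefore not needed for Theorem~\ref{thm:A}. Since it is the other result of \cite{CG} and has its own interest, we prove it as well. Let $\underline{\mathcal R}$ denote renormalization on the decomposition space, let $T_n$ be the tangent space at $\underline{\mathcal R}^n\underline f$, and let $A_n:T_n\to T_{n+1}$ be the derivative of $\underline{\mathcal R}$ at that point. The definitions and the norm are recalled in Section~\ref{sec:decomp}.

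\begin{thmx}\label{thm:B}
Let $f\in\mathcal D^3$ be infinitely renormalizable. For all large $n$ there are splittings $T_n=E^u_n\oplus E^s_n$ into closed subspaces with the following properties.
\begin{itemize}
\item $\dim E^u_n=1$, $A_nE^u_n=E^u_{n+1}$ and $A_nE^s_n\subset E^s_{n+1}$.
\item Given $\delta\in(0,1)$, for all sufficiently large $n$ we have $\|A_nv\|\geq\delta^{-1}\|v\|$ on $E^u_n$ and $\|A_nv\|\leq\delta\|v\|$ on $E^s_n$.
\end{itemize}
\end{thmx}

For analytic gap mappings, Gouveia and Colli \cite{GC} had shown earlier that the infinitely renormalizable classes are analytic manifolds. For affine branches, both the parameter with a given irrational rotation number and the conjugacy from the rotation to the limit set are given by explicit series; see Laurent and Nogueira \cite{LN}, who trace their method to Coutinho. In finite smoothness we know of no earlier proof other than that of \cite{CG}.

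The ideas that we use come from other parts of dynamics. Finding a conjugacy as a fixed point in a space of continuous functions is Moser's approach to structural stability \cite{Moser}. Its smooth dependence on the mapping, by the implicit function theorem, appears in the work of de la Llave, Marco and Moriy\'on \cite{LMM}. Readjusting the parameter at each step of an iteration is familiar from Thurston's algorithm \cite{DH}. The inverse of a dissipative gap mapping is piecewise expanding, and topological classes of piecewise expanding mappings were studied without renormalization by Baladi and Smania \cite{BS} and by Grotta-Ragazzo and Smania \cite{GS}. What we add is the observation that for gap mappings a single operator preserves monotonicity and contracts the oscillation, for every $u$. For Theorem~\ref{thm:B} we keep the coordinates of \cite{CG} and the use of cones, and we replace their entry-by-entry study of the derivative by one estimate along orbits. No result of these papers is assumed.

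Section~\ref{sec:prelim} contains the definitions and two elementary lemmas. Theorem~\ref{thm:A} is proved in Section~\ref{sec:manifold}. Theorem~\ref{thm:B} is proved in Section~\ref{sec:hyp}, which is independent of Section~\ref{sec:manifold}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The space of gap mappings}

We use the setting of \cite{CG}. As the norms used there require, branches are smooth, with positive derivative, up to their endpoints.

\begin{definition}
Let $0<b<1$ and $I_f=[b-1,b]$. A mapping $f:I_f\setminus\{0\}\to I_f$ is a dissipative gap mapping if it is given on the two sides of $0$ by $\mathcal C^1$ branches $f_L:[b-1,0]\to I_f$ and $f_R:[0,b]\to I_f$, with derivatives in $(0,1)$, such that $f_L(0)=b$ and $f_R(0)=b-1$.
\end{definition}

Let $\nu_f<1$ be the maximum of the two derivatives. The ranges of the branches have total length at most $\nu_f$. So $I_f$ consists, from left to right, of the range of $f_R$, the \emph{gap} $G=(f_R(b),f_L(b-1))$, and the range of $f_L$. In particular $f$ is injective, with image $(b-1,b)\setminus G$.

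The pairs $u=(u_L,u_R)\in\mathcal C^r[-1,0]\times\mathcal C^r[0,1]$ with $u_L(0)=u_R(0)=0$ form a Banach space. Let $\mathcal U^r$ be the open subset where both derivatives take values in $(0,1)$, and let $\nu(u)<1$ be the maximum of these derivatives. A point $(u,b)$ of $\mathcal D^r=\mathcal U^r\times(0,1)$ defines the dissipative gap mapping of $[b-1,b]$ with branches
\[
f_L=u_L+b,\qquad f_R=u_R+b-1,
\]
and we write $f=(u,b)$. A \emph{conjugacy} from $f$ to $g$ is a homeomorphism $h:I_f\to I_g$ such that $h(0)=0$ and $h\circ f=g\circ h$ away from $0$. The \emph{reflection} of $f$ is $\bar f(x)=-f(-x)$. It belongs to $\mathcal D^r$ when $f$ does.

\subsection{Renormalization of gap mappings}

A dissipative gap mapping $f$ is \emph{renormalizable} if, for some $k\geq1$, the closures of $G,\dots,f^{k-1}(G)$ lie strictly on one side of $0$ and the closure of $f^k(G)$ lies strictly on the other. When $G$ is on the left, put
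\begin{equation}\label{eq:pq}
I'=[p,q],\qquad p=f_L^k\circ f_R(0)<0<q=f_L^k\circ f_R\circ f_L(0).
\end{equation}
The first return mapping to $I'$ has the branches $f_L^k\circ f_R\circ f_L$ on $[p,0]$ and $f_L^k\circ f_R$ on $[0,q]$. The case where $G$ is on the right is obtained by reflection. Rescaling the return mapping by $x\mapsto x/|I'|$ gives a dissipative gap mapping $\mathcal Rf$.

We call $f$ \emph{infinitely renormalizable} if $\mathcal R^nf$ is defined for all $n$. In that case $\mathcal R^nf$ is a rescaled return mapping of $f$ to an interval $J_n\ni0$. By induction, its return times are at least $2^n$, and $|J_n|\leq\nu_f^n$.

\begin{lemma}\label{lem:backward}
If $f$ is infinitely renormalizable, then there are points $x_0=0$ and $x_1,x_2,\ldots\in I_f\setminus\{0\}$ such that $f(x_{j+1})=x_j$ for all $j\geq0$.
\end{lemma}

\begin{proof}
Since $\mathcal R^nf$ is renormalizable, $0$ is not in its gap, and so $0$ is in its image. Hence $0$ has a backward orbit under $f$ of length at least $2^n$. As $f$ is injective, these finite orbits extend one another.
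\end{proof}

\subsection{The composition operator}

The next lemma is classical, see \cite{Irwin}.

\begin{lemma}\label{lem:comp}
Let $Y$ be a compact interval. The mapping $(w,h)\mapsto w\circ h$ is of class $\mathcal C^r$ from $\mathcal C^r[-2,2]\times\{h\in\mathcal C^0(Y):\sup|h|<2\}$ to $\mathcal C^0(Y)$. Its partial derivative in $h$ is multiplication by $w'\circ h$.
\end{lemma}

\begin{proof}
For $0\leq j\leq r$, let $\Omega_j(w,h)$ be the $j$-linear mapping
\[
\big((w_1,h_1),\dots,(w_j,h_j)\big)\longmapsto (w^{(j)}\circ h)\prod_{i}h_i+\sum_{i}(w_i^{(j-1)}\circ h)\prod_{l\neq i}h_l .
\]
It is norm continuous in $(w,h)$, because $w^{(j)}$ is uniformly continuous and $w_i^{(j-1)}$ has Lipschitz constant at most $\|w_i\|_{\mathcal C^r}$. For $j<r$, Taylor's formula gives
\begin{align*}
(w+w_0)^{(j)}\circ(h+h_0)&=w^{(j)}\circ h+(w^{(j+1)}\circ h)h_0+w_0^{(j)}\circ h+o(\|w_0\|+\|h_0\|),\\
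w_i^{(j-1)}\circ(h+h_0)&=w_i^{(j-1)}\circ h+(w_i^{(j)}\circ h)h_0+O(\|w_i\|\|h_0\|^2).
\end{align*}
Thus $D\Omega_j=\Omega_{j+1}$, and $\Omega_0(w,h)=w\circ h$.
\end{proof}

\section{Manifold structure of the conjugacy classes}\label{sec:manifold}

Fix $f\in\mathcal D^r$, with interval $I=[a-1,a]$ and gap $G$. Write $I_L=[a-1,0]$ and $I_R=[0,a]$. The letter $s$ always stands for $L$ or $R$.

\subsection{The conjugacy as a fixed point}

Let $X$ be the space of continuous functions $h:I\to\mathbb R$ with $h(0)=0$, normed by
\[
\osc h=\max h-\min h.
\]
It is a Banach space, since $\sup|h|\leq\osc h\leq2\sup|h|$. The set
\[
K=\{h\in X: h\text{ is non-decreasing and }h(a)-h(a-1)=1\}
\]
is closed and contains the identity. Each $h\in K$ maps $I_L$ into $[-1,0]$ and $I_R$ into $[0,1]$.

For continuous functions $w_L$ on $I_L$ and $w_R$ on $I_R$, let $\Lambda(w_L,w_R)$ be the continuous function on $I$ which equals $w_s\circ f_s^{-1}$ on the range of $f_s$ and is affine on $\overline G$. The operator $\Lambda$ is linear and bounded for the supremum norms. If $\phi\in X$, $\nu>0$, and $w_s(x)$ lies between $0$ and $\nu\phi(x)$ for both $s$ and all $x\in I_s$, then
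\begin{equation}\label{eq:osc}
\osc\Lambda(w_L,w_R)\leq\nu\osc\phi .
\end{equation}
Indeed, the interval $[\nu\min\phi,\nu\max\phi]$ contains $0$. So it contains all values of $w_L$ and $w_R$, and hence all values of $\Lambda(w_L,w_R)$.

For $u\in\mathcal U^r$ and $h\in K$ we define
\begin{equation}\label{eq:P}
P(u,h)=\psi-\psi(0),\qquad\text{where }\ \psi=\Lambda(u_L\circ h,\;u_R\circ h-1).
\end{equation}

\begin{prop}\label{prop:exist}
For each $u\in\mathcal U^r$, the operator $P(u,\cdot)$ maps $K$ into itself and is a contraction with constant $\nu(u)$. Let $h_u$ be its fixed point, and put $b_f(u)=h_u(a)$. Then $0<b_f(u)<1$, and $h_u$ is an increasing conjugacy from $f$ to $(u,b_f(u))$.
\end{prop}

\begin{proof}
Let $h\in K$ and $c=h(a)$. The function $\psi$ is non-decreasing on the range of each branch, and its increment across the gap is
\begin{equation}\label{eq:gap}
u_L(c-1)-u_R(c)+1\geq1-\nu(u)>0.
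\end{equation}
Also $\psi(a-1)=\psi(f_R(0))=-1$ and $\psi(a)=\psi(f_L(0))=0$. Therefore $P(u,h)\in K$.

For $h_1,h_2\in K$, the function $w_s=u_s\circ h_1-u_s\circ h_2$ lies between $0$ and $\nu(u)(h_1-h_2)$, by the mean value theorem. Additive constants do not affect the oscillation, so \eqref{eq:osc} gives
\[
\osc\big(P(u,h_1)-P(u,h_2)\big)\leq\nu(u)\osc(h_1-h_2).
\]

Now let $h=h_u$ and $b=h(a)$. Evaluating $h=\psi-\psi(0)$ at $a$ gives $b=-\psi(0)$, and so
\begin{equation}\label{eq:conj}
h\circ f_L=u_L\circ h+b,\qquad h\circ f_R=u_R\circ h+b-1.
\end{equation}
Suppose that $h$ is constant on an interval $W$ of positive length. By \eqref{eq:gap}, $h$ is strictly increasing on $G$, so $W$ is disjoint from $G$. Hence $W=f_s(W')$ for some $s$ and some interval $W'\subset I_s$, and $|W'|\geq|W|/\nu_f$. By \eqref{eq:conj} and the injectivity of $u_s$, the function $h$ is constant on $W'$ too. Repeating this produces arbitrarily long subintervals of $I$, which is absurd.

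Thus $h$ is an increasing homeomorphism onto $[b-1,b]$. Since $h(0)=0$ we have $0<b<1$, and \eqref{eq:conj} says that $h$ is a conjugacy.
\end{proof}

\subsection{Uniqueness of the parameter}

\begin{prop}\label{prop:unique}
Suppose that $f$ is infinitely renormalizable. If there is an increasing conjugacy $H$ from $f$ to $(u,b)\in\mathcal D^r$, then $b=b_f(u)$.
\end{prop}

\begin{proof}
Take the points $x_j$ of Lemma~\ref{lem:backward} and put $d_j=H(x_j)-h_u(x_j)$. The points $H(x_{j+1})$ and $h_u(x_{j+1})$ lie on the same side of $0$. Subtracting the two conjugacy equations at $x_{j+1}$ therefore gives
\[
d_j=b-b_f(u)+c_jd_{j+1},\qquad\text{with }0\leq c_j\leq\nu(u).
\]
The $d_j$ are bounded, so
\[
0=d_0=(b-b_f(u))(1+c_0+c_0c_1+\cdots).
\]
The last factor is at least $1$.
\end{proof}

\subsection{Conjugacy classes are $\mathcal C^r$ manifolds}

\begin{prop}\label{prop:smooth}
The mapping $u\mapsto h_u$ from $\mathcal U^r$ to $X$ is of class $\mathcal C^r$. Hence so is $b_f$.
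\end{prop}

\begin{proof}
The mapping is continuous, since the contraction property gives
\[
(1-\nu(\hat u))\osc(h_{\hat u}-h_u)\leq\osc\big(P(\hat u,h_u)-P(u,h_u)\big)\leq2\|\hat u-u\|_{\mathcal C^0}.
\]
Extend $u_L$ and $u_R$ to $[-2,2]$ by their Taylor polynomials of order $r$ at the endpoints of their domains. This extension is a bounded linear operator into $\mathcal C^r[-2,2]$. Formula \eqref{eq:P} now defines $P$ on the open set $\mathcal U^r\times\{h\in X:\osc h<2\}$, and $P$ is of class $\mathcal C^r$ there by Lemma~\ref{lem:comp}. Up to an additive constant,
\[
\partial_hP(u,h_u)\phi=\Lambda\big((u_L'\circ h_u)\phi,\;(u_R'\circ h_u)\phi\big).
\]
As $h_u\in K$, only the values of $u_s'$ on its original domain occur here. So \eqref{eq:osc} gives $\|\partial_hP(u,h_u)\|\leq\nu(u)<1$, and $\mathrm{Id}-\partial_hP(u,h_u)$ is invertible. By the implicit function theorem, the solutions of $h=P(\hat u,h)$ near $(u,h_u)$ form the graph of a $\mathcal C^r$ function of $\hat u$. By continuity, this function is $\hat u\mapsto h_{\hat u}$ near $u$.
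\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Propositions~\ref{prop:exist} and~\ref{prop:unique}, the class of $f$ under increasing conjugacies is the graph of $b_f$. By Proposition~\ref{prop:smooth}, this graph is a closed $\mathcal C^r$ submanifold of codimension one. If decreasing conjugacies are also admitted, we must add the corresponding graph for $\bar f$, which is infinitely renormalizable too. The two graphs are classes of one equivalence relation, so they are equal or disjoint. Both are closed, so their union is again a closed $\mathcal C^r$ submanifold of codimension one.
\end{proof}

\begin{remark}\normalfont
The condition $u_s'(0)>0$ served only to make $\mathcal U^r$ open. If the derivatives are allowed to vanish at $0$, the same proof shows that the class under increasing conjugacies is the graph of a function $b_f$, and that $b_f$ extends to a $\mathcal C^r$ function on a neighbourhood of each $u$ in the ambient Banach space.
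\end{remark}

\section{Hyperbolicity of renormalization}\label{sec:hyp}

\subsection{The decomposition space}\label{sec:decomp}

We recall the coordinates of \cite{Martens,CG}. For $\eta\in\mathcal C^0[0,1]$, let $\varphi_\eta$ be the increasing diffeomorphism of $[0,1]$ whose nonlinearity $\varphi_\eta''/\varphi_\eta'$ is $\eta$. Explicitly,
\begin{equation}\label{eq:phi}
\log\varphi_\eta'(\xi)=-\log\int_0^1\exp\Big(\int_\xi^t\eta\Big)\,dt .
\end{equation}
The restriction of $\varphi_\eta$ to $W=[c,d]$, rescaled to a diffeomorphism of $[0,1]$, has as its nonlinearity the \emph{zoom}
\begin{equation}\label{eq:zoom}
Z_W\eta(t)=|W|\,\eta\big((1-t)c+td\big).
\end{equation}
A \emph{decomposition} is a list $\underline\eta=(\eta_1,\dots,\eta_m)$ of $\mathcal C^1$ functions. It represents $\varphi_{\eta_m}\circ\dots\circ\varphi_{\eta_1}$, and we put $\|\underline\eta\|_j=\sum_i\|\eta_i\|_{\mathcal C^j}$ for $j=0,1$.

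A point of the decomposition space is $\underline g=(b,y)$, where $y=(\alpha_L,\alpha_R,\underline\eta_L,\underline\eta_R)$ and $b,\alpha_L,\alpha_R\in(0,1)$. Put $\ell_L=1-b$ and $\ell_R=b$, and let $\varphi_s$ be the diffeomorphism represented by $\underline\eta_s$. Then $\underline g$ represents the mapping $g$ with branches
\begin{equation}\label{eq:branches}
\begin{aligned}
g_L(x)&=b+\alpha_L\ell_L\,(\varphi_L(\xi)-1),&\qquad \xi&=1+x/\ell_L,\\
g_R(x)&=b-1+\alpha_R\ell_R\,\varphi_R(\xi),& \xi&=x/\ell_R .
\end{aligned}
\end{equation}
Thus $\alpha_s$ is the mean derivative of $g_s$.

Suppose that $g$ is renormalizable, with $I'=[p,q]$. Then $\underline{\mathcal R}\,\underline g=(\tilde b,\tilde y)$ is defined as follows. We have $\tilde b=q/|I'|$, and $\tilde\alpha_L,\tilde\alpha_R$ are the mean derivatives of the branches of the return mapping. To form $\underline{\tilde\eta}_L$, follow $[p,0]$ until it returns. Each time it enters a factor $\varphi_\eta$ of $\varphi_L$ or $\varphi_R$, as an interval $W\subset[0,1]$, append $Z_W\eta$ to the list. The list $\underline{\tilde\eta}_R$ is formed in the same way from $[0,q]$. A mapping $f\in\mathcal D^3$ gives a point $\underline f$ whose lists have length one, so only finite lists occur along its orbit.

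Renormalizability with a given side and a given $k$ is an open condition. By \eqref{eq:phi}, both $\varphi_\eta(\xi)$ and $\varphi_\eta'(\xi)$ are $\mathcal C^1$ functions of $(\eta,\xi)\in\mathcal C^0[0,1]\times[0,1]$. By Lemma~\ref{lem:comp}, the zoom is a $\mathcal C^1$ function of $c$, $d$ and $\eta\in\mathcal C^1[0,1]$, with values in $\mathcal C^0[0,1]$. So $\underline{\mathcal R}$ is differentiable from the norm $\|\cdot\|_1$ to the norm $\|\cdot\|_0$. As in \cite[Section 4]{CG}, we extend its derivative to $\mathcal C^2$ variations of the mapping, that is, to continuous variations of the nonlinearities. Lemma~\ref{lem:derivative} below shows that this extension is bounded. The tangent space thus consists of the vectors $v=(\Delta b,\Delta y)$, with
\[
\|v\|=|\Delta b|+\|\Delta y\|,\qquad \|\Delta y\|=\sum_{s}\big(|\Delta\alpha_s|+\|\Delta\underline\eta_s\|_0\big).
\]

\begin{lemma}\label{lem:bounds}
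Let $f\in\mathcal D^3$ be infinitely renormalizable and let $\varepsilon>0$. For all large $n$, the point $\underline g=\underline{\mathcal R}^n\underline f$ satisfies
\begin{equation}\label{eq:small}
g_s'\leq\varepsilon\quad\text{and}\quad\|\underline\eta_s\|_1\leq\varepsilon\ell_s,\qquad s=L,R.
\end{equation}
\end{lemma}

\begin{proof}
We have $g_s'\leq\nu_f^{2^n}$. A zoom of a zoom is a zoom. So the entries of $\underline\eta_s$ are zooms of the two nonlinearities of $\underline f$, one for each iterate under $f$ of side $s$ of $J_n$ before it returns. The $j$-th iterate has length at most $\nu_f^j\ell_s|J_n|$, and $\|Z_W\eta\|_{\mathcal C^1}\leq|W|\,\|\eta\|_{\mathcal C^1}$. Summing over $j$ gives $\|\underline\eta_s\|_1\leq C_f\ell_s|J_n|$, where $C_f$ depends only on $f$. Finally, $|J_n|\to0$.
\end{proof}

\subsection{The derivative of the renormalization operator}

For a quantity $Q$ depending on $\underline g$, we write $\Delta Q$ for its total derivative in the direction $v$.

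\begin{lemma}\label{lem:derivative}
There are absolute constants $C\geq1$ and $\varepsilon_0>0$ with the following property. If $\underline g$ is renormalizable and satisfies \eqref{eq:small} with $\varepsilon\leq\varepsilon_0$, then $|I'|\leq\varepsilon$, and for every $v$
\[
\big|\,|I'|\,\Delta\tilde b-\Delta b\,\big|\leq C\varepsilon|\Delta b|+C\|\Delta y\|,\qquad\|\Delta\tilde y\|\leq C\varepsilon\|v\|.
\]
\end{lemma}

\begin{proof}
All implied constants are absolute, and $\varepsilon_0\leq1/2$. Reflection is an isometry in our coordinates, so we may assume that the gap is on the left. Then $b-\alpha_L\ell_L=g_L(b-1)<0$, so $\ell_R<\ell_L$. Since $I'=g_L^k\circ g_R([0,b])$, it follows that
\begin{equation}\label{eq:Iprime}
|I'|\leq\varepsilon\min(\ell_L,\ell_R).
\end{equation}

\emph{One iterate.} Let $x$ be a point in the domain of $g_s$ which depends differentiably on $\underline g$, and let $\underline\eta_s=(\eta_1,\dots,\eta_m)$. Let $\xi_0=\xi$ be as in \eqref{eq:branches}, and put
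\[
\xi_i=\varphi_{\eta_i}(\xi_{i-1}),\qquad\pi_i=\prod_{l\leq i}\varphi_{\eta_l}'(\xi_{l-1}),\qquad\text{so that }g_s'(x)=\alpha_s\pi_m .
\]
By \eqref{eq:phi}, $|\log\varphi_\eta'|\leq\|\eta\|_{\mathcal C^0}$, and the partial derivative of $\log\varphi_\eta'(\xi)$ in $\eta$ has norm at most $1$. The same bound follows for the partial derivative of $\varphi_\eta(\xi)=\int_0^\xi\varphi_\eta'$. Hence $\pi_i\leq e$, and
\begin{equation}\label{eq:rec}
\begin{aligned}
|\Delta\xi_i|&\leq \exp(\|\eta_i\|_{\mathcal C^0})\,|\Delta\xi_{i-1}|+\|\Delta\eta_i\|_{\mathcal C^0},\\
|\Delta\log\pi_i|&\leq\|\underline\eta_s\|_0\max_l|\Delta\xi_l|+\|\Delta y\|.
\end{aligned}
\end{equation}
Since $|\Delta\xi_0|\leq(|\Delta x|+|\Delta b|)/\ell_s$, the first inequality gives
\begin{equation}\label{eq:xi}
|\Delta\xi_i|\leq e\,(|\Delta x|+\|v\|)/\ell_s\qquad\text{for }0\leq i\leq m.
\end{equation}
Differentiating \eqref{eq:branches} and using $\alpha_s\leq\varepsilon$, we obtain
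\begin{equation}\label{eq:step}
\Delta\big(g_s(x)\big)=\Delta b+O\big(\varepsilon|\Delta x|+\varepsilon|\Delta b|+\|\Delta y\|\big).
\end{equation}
For $\varepsilon_0$ small, this implies $|\Delta(g_s(x))|\leq\frac12|\Delta x|+C_1\|v\|$ with $C_1$ absolute. So the bound $|\Delta x|\leq2C_1\|v\|$ passes from a point to all its iterates.

\emph{The parameter.} The bound holds for $x=0$. By \eqref{eq:pq} and \eqref{eq:step}, both $\Delta p$ and $\Delta q$ are therefore equal to $\Delta b+O(\varepsilon|\Delta b|+\|\Delta y\|)$. The first estimate of the lemma follows, because
\[
|I'|\,\Delta\tilde b=\tilde b\,\Delta p+(1-\tilde b)\,\Delta q .
\]

\emph{The slopes.} For fixed $t\in[0,1]$, the bound also holds for $tp$ and $tq$, and so for their iterates up to the return. At each such point $x$, \eqref{eq:xi}, \eqref{eq:rec} and \eqref{eq:small} give
\begin{equation}\label{eq:orbit}
\Delta\xi_i=O(\|v\|/\ell_s),\qquad\Delta\pi_i=O(\|v\|),\qquad\Delta\big(g_s'(x)\big)=O(\|v\|).
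\end{equation}
Now $\tilde\alpha_L=\int_0^1Dg^{k+2}(tp)\,dt$ and $\tilde\alpha_R=\int_0^1Dg^{k+1}(tq)\,dt$. Each integrand is a product of $N\geq2$ factors $g_s'(x)\leq\varepsilon$. So $\Delta\tilde\alpha_L$ and $\Delta\tilde\alpha_R$ are $O(N\varepsilon^{N-1}\|v\|)=O(\varepsilon\|v\|)$.

\emph{The nonlinearities.} Let $0\leq j\leq k+1$. Suppose that the $j$-th iterate of $[p,0]$ lies in the domain of $g_s$, and enters the $i$-th factor of $\varphi_s$ as $W=[c,d]$. Then
\[
|W|=\int_0^1\frac{|p|}{\ell_s}\,Dg^j(tp)\,\pi_{i-1}\,dt,
\]
where $\pi_{i-1}$ is taken at $x=g^j(tp)$. By \eqref{eq:Iprime} and \eqref{eq:orbit}, the integrand is $\pi_{i-1}$ times a product of $j+1$ factors, each of which is at most $\varepsilon$ and has variation $O(\|v\|/\ell_s)$. Hence
\[
|W|\leq e\,\varepsilon^{j+1},\qquad\Delta|W|=O\big((j+1)\varepsilon^j\|v\|/\ell_s\big).
\]
Also $\Delta c$ and $\Delta d$ are $O(\|v\|/\ell_s)$, by \eqref{eq:orbit}. Differentiating \eqref{eq:zoom} now gives
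\[
\|\Delta(Z_W\eta_i)\|_{\mathcal C^0}=O\Big(\varepsilon^{j+1}\|\Delta\eta_i\|_{\mathcal C^0}+(j+1)\varepsilon^j\,\frac{\|\eta_i\|_{\mathcal C^1}}{\ell_s}\,\|v\|\Big).
\]
By \eqref{eq:small}, the sum over $i$ is $O((j+1)\varepsilon^{j+1}\|v\|)$. Summing over $j$, we get $\|\Delta\underline{\tilde\eta}_L\|_0=O(\varepsilon\|v\|)$. The same argument with $q$ in place of $p$ bounds $\Delta\underline{\tilde\eta}_R$.
\end{proof}

\subsection{Cone field}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
In each $T_n$ consider the two disjoint open cones
\[
V^\pm=\{v:\pm\Delta b>4C\|\Delta y\|\}.
\]
Take $\varepsilon\leq\varepsilon_0$ with $5C^2\varepsilon<1$, and take $n_0$ so that \eqref{eq:small} holds for all $n\geq n_0$. Let $n\geq n_0$. If $v\in V^\pm$, then $\|v\|\leq2|\Delta b|$, and Lemma~\ref{lem:derivative} gives
\[
\pm\Delta\tilde b\geq\frac{|\Delta b|}{2|I'|}\geq\frac{\|v\|}{4\varepsilon}>4C^2\varepsilon\|v\|\geq4C\|\Delta\tilde y\| .
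\]
Therefore
\begin{equation}\label{eq:expand}
A_nV^\pm\subset V^\pm,\qquad\text{and}\qquad\|A_nv\|\geq\|v\|/(4\varepsilon)\quad\text{for }v\in V^\pm .
\end{equation}
On the other hand, if $A_nv$ lies in neither cone, then
\begin{equation}\label{eq:contract}
\|A_nv\|\leq(1+4C)\|\Delta\tilde y\|\leq5C^2\varepsilon\|v\|.
\end{equation}

Let $E^s_n$ be the set of $v\in T_n$ whose orbit $v,A_nv,A_{n+1}A_nv,\dots$ never enters $V^+\cup V^-$. This set is closed, and $A_nE^s_n\subset E^s_{n+1}$. By \eqref{eq:expand} and \eqref{eq:contract}, it consists exactly of the vectors with bounded orbit, so it is a linear subspace. Put $e_{n_0}=(1,0)\in V^+$, $e_{n+1}=A_ne_n$ and $E^u_n=\mathbb Re_n$. Then $e_n\in V^+$, so $E^u_n$ is a line which meets $E^s_n$ only at $0$.

Given $v\in T_n$, consider the set of $t\in\mathbb R$ for which the orbit of $v+te_n$ enters $V^+$, and the set for which it enters $V^-$. These sets are open, and they are disjoint by \eqref{eq:expand}. The first contains all large positive $t$, and the second all large negative $t$. Since $\mathbb R$ is connected, some $t$ belongs to neither, and then $v+te_n\in E^s_n$. Thus $T_n=E^u_n\oplus E^s_n$.

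Finally, \eqref{eq:expand} applies to the non-zero vectors of $E^u_n$, and \eqref{eq:contract} applies on $E^s_n$. The cones do not depend on $\varepsilon$. By Lemma~\ref{lem:bounds}, both estimates therefore hold with $\varepsilon$ as small as we wish once $n$ is large enough.
\end{proof}

\end{document}
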